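\documentclass[a4paper,envcountsect,envcountsame]{llncs}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\spnewtheorem{defn}[theorem]{Definition}{\bfseries}{\rmfamily}
\spnewtheorem{expls}[theorem]{Examples}{\bfseries}{\rmfamily}
\spnewtheorem{rem}[theorem]{Remark}{\bfseries}{\rmfamily}
\spnewtheorem{notn}[theorem]{Notation}{\bfseries}{\rmfamily}
\spnewtheorem{constr}[theorem]{Construction}{\bfseries}{\rmfamily}
\spnewtheorem{assum}[theorem]{Assumption}{\bfseries}{\rmfamily}

\newcommand{\sL}{\mathsf{L}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\low}{\operatorname{low}}

\title{On the Behaviour of Coalgebras with Context-Free Side Effects and the
Equivalence of Unambiguous Grammars with Counter Automata}
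\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Finite coalgebras whose side effects are noncommutative polynomials are weighted
context-free grammars. Whether their behavioural equivalence is decidable is a
long-standing open problem, even for unambiguous grammars. We prove that
equivalence is decidable if one side is an \emph{arbitrary} unambiguous grammar
and the other is an unambiguous one-counter automaton or, more generally, an
unambiguous pushdown automaton with polynomially many stack contents of each
height. For one counter the problem is in EXPSPACE, although inclusion is
undecidable in both directions. The proof rests on a theorem about all weighted
grammars over a field: at the first length where two behaviours differ, their
difference, restricted to any sufficiently long window, is a polynomial identity
of $d\times d$ matrices. The required length of the window depends only on $d$
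and on the size of the grammars. The general equivalence problem remains open.
\end{abstract}

\section{Introduction}

Automata with side effects can be modelled as coalgebras for a functor $F$ on a
variety of algebras. The behaviour of a state is then its image in the terminal
coalgebra $\nu F$. Finite behaviours can be collected in three ways, namely as the
colimit of the coalgebras with free finitely generated, finitely presentable, or
finitely generated carriers. Under mild assumptions these colimits form a chain
\[
  \varphi F \twoheadrightarrow \varrho F \twoheadrightarrow \vartheta F
  \rightarrowtail \nu F,
\]
which is studied by Milius, Ad\'amek and Urbat~\cite{mau}. One reason to care
about this chain is the equivalence problem. Equality in $\varrho F$ has finite
certificates, and inequality in $\nu F$ is witnessed by a finite observation. In
effective settings, an isomorphism $\varrho F\cong\vartheta F$ therefore makes
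behavioural equivalence decidable. This applies to weighted automata over a field
and, by Hilbert's Basis Theorem, to side effects given by commutative polynomials.

For \emph{noncommutative} polynomials, one of the examples in~\cite{mau}, no such
argument is known. Here $\vartheta F$ consists of the algebraic power series, and
behavioural equivalence is multiplicity equivalence of context-free grammars. Its
decidability has been open for decades~\cite{fjkw}, and so has that of the
best-known special case, the equivalence of unambiguous grammars. If one of the
two grammars is an arbitrary unambiguous one, the available method is
counting~\cite{semenov,ss}: when $L\subseteq L'$, the two languages are equal iff
they have equally many words of each length. This settles the comparison with a
regular language, where inclusion is decidable. It does not settle the comparison
with a one-counter language, since inclusion is undecidable already between two
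deterministic one-counter automata~\cite{valiant}.

Our main result is that equivalence is nevertheless decidable in this case. For an
unambiguous one-counter automaton $M$ and an unambiguous grammar $G$ we prove
that $L(M)=L(G)$ holds iff
\begin{enumerate}
\item the two languages have equally many words of each length, and
\item $G$ generates every word that $M$ accepts with counter values at most $H$,
\end{enumerate}
where $H$ is an explicit number, exponential in the sizes of $M$ and $G$
(Theorem~\ref{thm:main}). Both conditions can be checked in exponential space. The
automaton may have zero tests and $\eps$-moves. The result extends to iterated
counter automata, and hence to all unambiguous pushdown automata with polynomially
many stack contents of each height (Corollary~\ref{cor:dec}). The grammar may be
replaced by any algebraic series with rational coefficients in $[0,1]$.

The technical core is a property of \emph{all} algebraic series over a field
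(Theorem~\ref{thm:window}). Let $g\neq 0$ be such a series, defined by $n$
equations, and let $\ell$ be the length of its shortest words. Fix a prefix $u$ and
a suffix $v$, and let the window between them range over all words of length
$m=\ell-|u|-|v|$. If $m\ge 2^{6nd^2}$, then the polynomial
\[
  \sum_{|\alpha|=m} g(u\alpha v)\,\alpha
\]
vanishes on all $d\times d$ matrices. The point is that the threshold does not
depend on $u$, $v$ or $\ell$. Thus we learn something about the shortest words
distinguishing two grammars without having a bound on their length. While its
counter is high, a one-counter automaton is described by small matrices, and
positivity then shows that the counter cannot become high on these words.

We do not decide the equivalence of two arbitrary unambiguous grammars, nor do we
determine whether $\varrho F\cong\vartheta F$ holds in this setting.

\paragraph{Related Work and History.}
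The counting method is due to Semenov~\cite{semenov}; see also Salomaa and
Soittola~\cite{ss}. Its complexity was investigated by Forejt et al.~\cite{fjkw},
Clemente~\cite{clemente} and Balaji et al.~\cite{bcnsw}. If \emph{both} sides are
deterministic, equivalence is decidable by Valiant and Paterson~\cite{vp} for
one-counter automata (see also~\cite{bgj}) and by S\'enizergues~\cite{senizergues}
for pushdown automata. We are not aware of an earlier procedure comparing an
arbitrary unambiguous grammar even with a deterministic one-counter automaton.
Iterated counter languages go back to Greibach~\cite{greibach69}. The coalgebraic
view of grammars was developed by Winter et al.~\cite{wbr} and Milius et
al.~\cite{mpw}; for commutative side effects see Clemente~\cite{clemente26}.

Our proof of Theorem~\ref{thm:window} combines three known ideas. The embedding of
a product of free monoids into a division ring was introduced into automata theory
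by Harju and Karhum\"aki~\cite{hk}. The dimension count that clears denominators is
the classical proof of the Ore condition from slow growth, going back to
Tamari~\cite{tamari}. A bound on the order of a commutative algebraic series,
similar to our Lemma~\ref{lem:bezout}, is used in~\cite{bcnsw}.

\paragraph{Outline of the Paper.}
Section~\ref{sec:prelim} fixes our conventions on series and counter automata, and
Section~\ref{sec:count} recalls the counting method. The theorem on windows is
proved in Section~\ref{sec:window} and applied to counter automata in
Section~\ref{sec:counter}. That section can be read directly after the statement
of Theorem~\ref{thm:window}. Open problems are listed in Section~\ref{sec:con}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Series and Context-Free Side Effects}

Let $\Sigma$ be a finite alphabet and $k$ a field. A \emph{series} is a map
$f\colon\Sigma^*\to k$. Series form a $k$-algebra under the product
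$(f_1f_2)(w)=\sum_{w=w_1w_2}f_1(w_1)f_2(w_2)$, and words are identified with their
characteristic series. The \emph{order} of $f\ne0$ is the least length of a word
$w$ with $f(w)\neq 0$. We write $\chi_L$ for the characteristic series of a
language $L$.

The functor $X\mapsto k\times X^\Sigma$ lifts to a functor $F$ on the variety of
associative $k$-algebras equipped with a map from $\Sigma$. Its coalgebras on free
finitely generated algebras are weighted grammars in Greibach normal form. The
terminal coalgebra $\nu F$ consists of all series, and $\vartheta F$ of the
algebraic ones~\cite{wbr,mpw,mau}. Two states are behaviourally equivalent iff the
difference of their series is zero, and otherwise the order of that difference is
the length of a shortest distinguishing word. This is all we need from the
coalgebraic setting.

\subsection{Algebraic Systems}

It is convenient to present algebraic series in Chomsky normal form.

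\begin{defn}
A \emph{system} with $n\ge1$ unknowns is a family of equations
\begin{equation}\label{eq:sys}
  y_i=\sum_{a\in\Sigma}\mu_{ia}\,a+\sum_{j,h=1}^n\mu_{ijh}\,y_jy_h
  \qquad(i=1,\dots,n)
\end{equation}
with coefficients in $k$. By induction on the length of words, it has a unique
solution in series with $y_i(\eps)=0$, which we also denote by $y_1,\dots,y_n$. A
series \emph{has size $n$} if it is of the form $\lambda_0+\sum_i\lambda_iy_i$ for
such a system and scalars $\lambda_i\in k$.
\end{defn}

\begin{rem}\label{rem:size}
We use the following standard facts~\cite{ss,ks}.
\begin{enumerate}
\item The series that have some finite size are precisely the algebraic ones. A
  linear combination of series of sizes $n$ and $n'$ has size $n+n'$.
\item A grammar or a pushdown automaton is \emph{unambiguous} if each word has at
  most one derivation tree or accepting run, respectively. From such a device
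  for $L$ one computes in polynomial time an unambiguous grammar in Chomsky normal
  form for $L\setminus\{\eps\}$, and hence a system for $\chi_L$.
\end{enumerate}
As usual, unambiguity is a promise on the input of our algorithms.
\end{rem}

\subsection{Iterated Counter Automata}

These are pushdown automata whose stack contents, read from the bottom, have the
form $Z_1^{c_1}\cdots Z_r^{c_r}$. We describe them in terms of the exponents.

\begin{defn}
An \emph{iterated counter automaton} of \emph{depth} $r\geq1$ has a finite set $Q$
of states, an initial state $q_0$, a set of final states, and a finite set of
transitions. A \emph{configuration} is a tuple
$(q,c_1,\dots,c_r)\in Q\times\NN^r$. Its \emph{top} is the largest $i$ with
$c_i>0$, or $0$ if all counters are zero.

A transition specifies a state $p$ and a top $i$, and it applies to the
configurations with this state and top. It reads a letter or $\eps$, moves to a
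new state, and does one of the following:
\begin{itemize}
\item it leaves the counters unchanged,
\item it decrements $c_i$ (if $i\geq 1$), or
\item it increments a counter $c_j$ with $j\ge\max(i,1)$.
\end{itemize}
An \emph{accepting run} is a sequence of transitions leading from
$(q_0,0,\dots,0)$ to a configuration $(q,0,\dots,0)$ with $q$ final.
\end{defn}

\begin{expls}\label{ex:ica}
\begin{enumerate}
\item The automata of depth $1$ are the one-counter automata with zero tests and
  $\eps$-moves. Every deterministic one-counter automaton can be made into an
  unambiguous one: stop at the first final state after the last letter, and then
  empty the counter.

\item\label{ex:poly} Consider a pushdown automaton that pushes or pops at most one
  symbol per step and accepts with empty stack. Its reachable stack contents form
  an effectively regular, prefix-closed language~\cite{greibach67}. Suppose that
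  this language has polynomial growth. Then distinct simple cycles of its trim
  deterministic automaton are disjoint~\cite{syzs}. Number these cycles
  $1,\dots,r$ compatibly with reachability.

  A stack content is a path in that automaton. It is determined by the numbers
  $c_j$ of complete turns around each cycle, together with the simple path that
  remains when these turns are deleted. Keep the simple path in the finite control.
  A push or pop then changes at most the counter of the cycle on which the path
  currently ends, and all later counters are zero. Thus the top tells whether that
  counter is zero, which together with the control also determines the topmost
  stack symbol. We obtain an iterated counter automaton with the same language and
  the same number of accepting runs on each word.
\end{enumerate}
\end{expls}

\section{Recap: Equivalence by Counting}\label{sec:count}

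We recall the counting method in a quantitative form, since the same estimate is
needed in the next section.

\begin{notn}\label{not:rep}
A \emph{representation} is a monoid morphism $\xi\colon\Sigma^*\to k^{d\times d}$
with $d\geq1$. For a series $f$ we put
\[
  f^{\sM}=\sum_{\alpha\in\Sigma^*}f(\alpha)\,\xi(\alpha)\,t^{|\alpha|}
  \in k[[t]]^{d\times d}.
\]
The map $f\mapsto f^{\sM}$ is an algebra homomorphism. Given a
system~\eqref{eq:sys}, let $\kappa=nd^2$. We denote by $V_D\subseteq k[[t]]$ the
space of values of all polynomials of degree at most $D$ in the $\kappa$ entries of
the matrices $y_1^{\sM},\dots,y_n^{\sM}$.
\end{notn}

\begin{lemma}\label{lem:bezout}
Every nonzero element of $V_D$ has order at most $D\,2^{\kappa}$.
\end{lemma}

\begin{proof}
We may assume that $k$ is algebraically closed. The matrix equations
\[
  Y_i=t\sum_a\mu_{ia}\xi(a)+\sum_{j,h}\mu_{ijh}Y_jY_h
\]
are $\kappa$ equations of degree at most $2$ in $t$ and the $\kappa$ entries of the
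$Y_i$. At the origin, their Jacobian with respect to those entries is the
identity. Hence the origin lies on a unique irreducible component $T$ of their zero
set. This component is a curve that is smooth at the origin, with local parameter
$t$, and the expansion of $Y_i$ on it is $y_i^{\sM}$. By B\'ezout's
inequality~\cite[Section~8.4]{fulton} we have $\deg T\le2^\kappa$.

Let $P$ be a polynomial of degree at most $D$ whose value in $k[[t]]$ is nonzero.
Then $P$ does not vanish on $T$. The order of that value is the intersection
multiplicity of $T$ and $\{P=0\}$ at the origin, which is at most $D\deg T$. \qed
\end{proof}

\begin{proposition}[cf.~\cite{semenov,ss}]\label{prop:count}
The following are decidable for algebraic series over $\QQ$:
\begin{enumerate}
\item whether $\sum_{|w|=j}f(w)=\sum_{|w|=j}f'(w)$ holds for all $j$;
\item given that all coefficients of $f$ are at most $1$, whether $f(w)=1$ holds
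  for all words accepted by a given nondeterministic finite automaton.
\end{enumerate}
For characteristic series of unambiguous grammars, both problems are in PSPACE.
\end{proposition}

\begin{proof}
For a series $g$ of size $n$, the entries of $g^{\sM}$ lie in $V_1$. By
Lemma~\ref{lem:bezout}, a linear combination of these entries is zero iff it
vanishes up to order $2^\kappa$, and this can be checked. For~(1) take $g=f-f'$,
$d=1$ and $\xi=1$.

For~(2) we may assume that the automaton has no $\eps$-moves. Let $\xi$ be given by
its transition matrices, so that the number $N(w)$ of accepting runs on $w$ is a
fixed sum of entries of $\xi(w)$. All terms of
$\sum_w(1-f(w))N(w)\,t^{|w|}$ are non-negative. So this series is zero iff $f=1$ on
all accepted words, and we take $g=\chi_{\Sigma^*}-f$.

For unambiguous grammars, both tests are instances of multiplicity equivalence for
grammars of polynomial size over the single letter $t$; in~(2) one forms the
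product of the grammar with the automaton. That problem is in
PSPACE~\cite{fjkw}. \qed
\end{proof}

\begin{rem}
One may try to apply this argument with signed weights. It then handles every
unambiguous language of the form $\{w\mid\beta\xi(w)\gamma>0\}$, for a rational
representation $\xi$, a row vector $\beta$ and a column vector $\gamma$. However,
the language of Nasu and Honda~\cite{nh} is accepted by a deterministic one-counter
automaton and is not of this form. We shall therefore use representations that
describe only a \emph{part} of a word, with the rest of the word held fixed.
\end{rem}

\section{Windows in Shortest Words}\label{sec:window}

In this section $k$ is an arbitrary field.

\begin{theorem}\label{thm:window}
Let $g\neq0$ be a series of size $n$ and order $\ell$, and let
$\xi\colon\Sigma^*\to k^{d\times d}$ be a representation. For all words $u,v$ such
that $m=\ell-|u|-|v|\ge2^{6nd^2}$ we have
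\[
  \sum_{\alpha\in\Sigma^m}g(u\alpha v)\,\xi(\alpha)=0 .
\]
\end{theorem}

\begin{rem}
\begin{enumerate}
\item Applying Lemma~\ref{lem:bezout} to the series $\alpha\mapsto g(u\alpha v)$
  gives a threshold that depends on $u$ and $v$, because the usual system for that
  series grows with their lengths. The theorem removes this dependence.
\item The exponential dependence on $n$ is necessary. Indeed, the system $y_1=a$,
  $y_{i+1}=y_iy_i$ defines the single word $a^{2^{n-1}}$.
\end{enumerate}
\end{rem}

The proof treats all contexts $(u,v)$ at once, as scalars from a division ring. We
first show that the generating function of all windows solves a linear system whose
size does not depend on $\ell$. Then we clear denominators and compare the terms
of lowest degree.

\subsection{A Linear System for the Windows}

Fix a system~\eqref{eq:sys} with $g=\lambda_0+\sum_i\lambda_iy_i$, the
representation $\xi$, a row vector $\beta\in k^{1\times d}$ and a column vector
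$\gamma\in k^{d\times1}$. Recall $\kappa$ and $V_D$ from Notation~\ref{not:rep}.

\begin{notn}
\begin{enumerate}
\item Let $\Gamma$ be the free group on $\Sigma$. The group $\Gamma\times\Gamma$
  can be totally ordered compatibly with multiplication on both sides. By the
  theorem of Malcev and Neumann~\cite{neumann}, its group algebra over $k$ embeds
  into a division ring $\DD$ in which $k$ is central. We work in the ring
  $\DD[[s,t]]$ of power series in two central variables. Note that $k[[t]]$ is
  central in this ring.

\item For words $u$ and $v$ put
  \[
    \langle u\rangle=(u,1)\,s^{|u|}\qquad\text{and}\qquad[v]=(1,\tilde v)\,s^{|v|},
  \]
  where $\tilde v$ is the reversal of $v$. Then
  $\langle uu'\rangle=\langle u\rangle\langle u'\rangle$ and $[vv']=[v'][v]$, and
  $\langle u\rangle$ commutes with $[v]$.

\item For $0\neq P\in\DD[[s,t]]$ we write $\low(P)$ for its nonzero homogeneous
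  part of least total degree. Since $\DD$ has no zero divisors, the product of
  nonzero $P$ and $P'$ is nonzero, and
  \begin{equation}\label{eq:low}
    \deg_t\low(PP')=\deg_t\low(P)+\deg_t\low(P').
  \end{equation}

\item $W_D$ denotes the left $\DD[[s]]$-submodule of $\DD[[s,t]]$ generated by
  $V_D$. We have $W_0=\DD[[s]]$ and $W_DW_{D'}\subseteq W_{D+D'}$.
\end{enumerate}
\end{notn}

\begin{lemma}\label{lem:W}
The module $W_D$ is free of rank $\delta(D):=\dim_kV_D\le D2^\kappa+1$, and every
nonzero $P\in W_D$ satisfies $\deg_t\low(P)\le D2^\kappa$.
\end{lemma}

\begin{proof}
By Gaussian elimination, $V_D$ has a basis $v_1,\dots,v_{\delta(D)}$ whose elements
have pairwise distinct orders $o_j$. Lemma~\ref{lem:bezout} gives
$o_j\le D2^\kappa$, and the bound on $\delta(D)$ follows.

Let $P=\sum_jP_jv_j$ with $P_j\in\DD[[s]]$ not all zero. If $P_j\ne0$, then
$\low(P_jv_j)$ is a single monomial in which $t$ has exponent $o_j$. These
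monomials cannot cancel each other. Hence $P\neq0$, and $\low(P)$ is the sum of
those among them that have the least total degree. \qed
\end{proof}

\begin{constr}
For a series $f$ we supplement $f^{\sM}$ by the scalars
\[
  f^{\sL}=\sum_{w\in\Sigma^*}f(w)\langle w\rangle,\qquad
  f^{\sR}=\sum_{w\in\Sigma^*}f(w)[w],
\]
and by the following row vector, column vector and scalar over $\DD[[s,t]]$. Here
$\alpha$ ranges over all words, while $u$ and $v$ range over the \emph{non-empty}
ones:
\begin{align*}
  f^{\sL\sM}&=\sum_{u,\alpha}f(u\alpha)\,\langle u\rangle\,
     \beta\xi(\alpha)\,t^{|\alpha|},\\
  f^{\sM\sR}&=\sum_{\alpha,v}f(\alpha v)\,[v]\,
     \xi(\alpha)\gamma\,t^{|\alpha|},\\
  f^{\sL\sM\sR}&=\sum_{u,\alpha,v}f(u\alpha v)\,\langle u\rangle[v]\,
     \beta\xi(\alpha)\gamma\,t^{|\alpha|}.
\end{align*}
These sums are well defined, since only finitely many terms contribute to each
monomial in $s$ and $t$. All of them depend linearly on $f$.
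\end{constr}

\begin{lemma}\label{lem:linear}
There are a number $N\le3\kappa^2$, a matrix $A\in W_1^{N\times N}$ such that $1-A$
is invertible over $\DD[[s,t]]$, columns $C\in W_0^N$ and $Z\in\DD[[s,t]]^N$, and a
row $\Lambda\in k^N$ with
\[
  (1-A)Z=C\qquad\text{and}\qquad g^{\sL\sM\sR}=\Lambda Z .
\]
\end{lemma}

\begin{proof}
(1) We first derive product rules. In a word $w_1w_2$, mark the last letter of $u$
and the first letter of $v$, and distinguish whether each marked letter lies in
$w_1$ or in $w_2$. This yields
\begin{align*}
  (f_1f_2)^{\sL\sM}&=f_1^{\sL}f_2^{\sL\sM}+f_1^{\sL\sM}f_2^{\sM},\\
  (f_1f_2)^{\sM\sR}&=f_1^{\sM}f_2^{\sM\sR}+f_2^{\sR}f_1^{\sM\sR},\\
  (f_1f_2)^{\sL\sM\sR}&=f_1^{\sL}f_2^{\sL\sM\sR}+f_1^{\sL\sM}f_2^{\sM\sR}
     +f_2^{\sR}f_1^{\sL\sM\sR}.
\end{align*}
The factor $f_2^{\sR}$ appears on the left because $[v'w_2]=[w_2][v']$ and because
$[w_2]$ commutes with every $\langle u\rangle$. Applying these rules
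to~\eqref{eq:sys} we get
\begin{align}
  y_i^{\sL\sM}&=\sum_a\mu_{ia}\langle a\rangle\beta
    +\sum_{j,h}\mu_{ijh}\bigl(y_j^{\sL}y_h^{\sL\sM}+y_j^{\sL\sM}y_h^{\sM}\bigr),
    \label{eq:LM}\\
  y_i^{\sM\sR}&=\sum_a\mu_{ia}[a]\gamma
    +\sum_{j,h}\mu_{ijh}\bigl(y_j^{\sM}y_h^{\sM\sR}+y_h^{\sR}y_j^{\sM\sR}\bigr),
    \label{eq:MR}\\
  y_i^{\sL\sM\sR}&=\sum_{j,h}\mu_{ijh}\bigl(y_j^{\sL}y_h^{\sL\sM\sR}
    +y_j^{\sL\sM}y_h^{\sM\sR}+y_h^{\sR}y_j^{\sL\sM\sR}\bigr).\label{eq:LMR}
\end{align}

(2) Let $Z$ be the column that lists
\begin{enumerate}
\item[(a)] the $nd$ entries of the vectors $y_i^{\sM\sR}$,
\item[(b)] the $n^2d^2$ products of an entry of some $y_i^{\sL\sM}$ with an entry
  of some $y_{i'}^{\sM\sR}$, taken in this order, and
\item[(c)] the $n$ scalars $y_i^{\sL\sM\sR}$.
\end{enumerate}
Its length is $N=nd+n^2d^2+n\le3\kappa^2$. We have
$g^{\sL\sM\sR}=\sum_i\lambda_iy_i^{\sL\sM\sR}$, which defines $\Lambda$.

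Each entry of $Z$ is the sum of an element of $W_0$ and a combination of entries of
$Z$ with \emph{left} coefficients in $W_1$. For~(a) this is~\eqref{eq:MR}. For~(b),
multiply an entry of~\eqref{eq:LM} on the right by an entry of $y_{i'}^{\sM\sR}$,
and move the entries of $y_h^{\sM}$, which are central, to the left. For~(c)
use~\eqref{eq:LMR} and note that $y_j^{\sL\sM}y_h^{\sM\sR}$ is a sum of $d$ entries
of type~(b). Altogether $Z=C+AZ$.

(3) The elements $\langle a\rangle$, $y_j^{\sL}$, $y_j^{\sR}$ and the entries of
$y_j^{\sM}$ have no constant term. Hence the constant term $A_0$ of $A$ has nonzero
entries only in rows of type~(c) and columns of type~(b). Thus $A_0^2=0$, so that
$1-A_0$ is invertible, and therefore so is $1-A$. \qed
\end{proof}

\subsection{Proof of Theorem~\ref{thm:window}}

Put $G=g^{\sL\sM\sR}$, and let $N,A,C,Z,\Lambda$ be as in Lemma~\ref{lem:linear}.

\medskip\noindent
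(1) \emph{There is a $D<24\kappa^4$ with $N\delta(D+1)<(N+1)\delta(D)$.} Put
$j=2(\kappa+N)$, so that $Nj\le24\kappa^4$. If the inequality failed for all
$D<Nj$, then $\delta(0)=1$ would give $\delta(Nj)\ge(1+1/N)^{Nj}\ge2^j$. Since
$2^x\ge2x$ for positive integers $x$, we have
\[
  2^j=2^\kappa\cdot2^{\kappa+N}\cdot2^N\ge2^\kappa\cdot j\cdot2N>Nj\,2^\kappa+1 .
\]
This contradicts Lemma~\ref{lem:W}.

\medskip\noindent
(2) \emph{There is a nonzero $\Delta\in W_D$ with $\Delta G\in W_D$.} Consider the
map
\[
  W_D^N\times W_D\to W_{D+1}^N,\qquad(\pi,\Delta)\mapsto\pi(1-A)-\Delta\Lambda,
\]
where $\pi$ is a row. It is a homomorphism of free left $\DD[[s]]$-modules, and
by~(1) its domain has larger rank than its codomain. Hence its matrix has a nonzero
left kernel vector over the division ring $\DD((s))$. After multiplication by a
power of $s$, this vector is a pair $(\pi,\Delta)\neq(0,0)$ with entries in $W_D$
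and $\pi(1-A)=\Delta\Lambda$. As $1-A$ is invertible, $\Delta=0$ would force
$\pi=0$. So $\Delta\ne0$, and
\[
  \Delta G=\Delta\Lambda Z=\pi(1-A)Z=\pi C\in W_D .
\]
If $G\neq0$, then~\eqref{eq:low} and Lemma~\ref{lem:W} now give
\begin{equation}\label{eq:degbound}
  \deg_t\low(G)\le\deg_t\low(\Delta G)\le D2^\kappa<24\kappa^4\,2^\kappa .
\end{equation}

\medskip\noindent
(3) \emph{Non-empty contexts.} A term $g(u\alpha v)$ contributes to $G$ in total
degree $|u\alpha v|$. So $G$ has no terms of total degree less than $\ell$, and its
homogeneous part of degree $\ell$ is either zero or equal to $\low(G)$. Let
$24\kappa^42^\kappa\le m\le\ell$. By~\eqref{eq:degbound}, the coefficient of
$s^{\ell-m}t^m$ in $G$ is zero. This coefficient is
\[
  \sum_{\substack{u,v\neq\eps\\|u|+|v|=\ell-m}}
  \Bigl(\,\sum_{\alpha\in\Sigma^m}g(u\alpha v)\,\beta\xi(\alpha)\gamma\Bigr)\,
  (u,\tilde v).
\]
The group elements $(u,\tilde v)$ are pairwise distinct, hence linearly independent
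over $k$. Thus each inner sum is zero. Since $\beta$ and $\gamma$ were arbitrary,
the assertion of the theorem holds for non-empty $u,v$ and all
$m\geq24\kappa^42^\kappa$.

\medskip\noindent
(4) \emph{Arbitrary contexts.} Let $m\ge2^{6\kappa}$. From $\kappa\le2^{\kappa-1}$
we get $24\kappa^42^\kappa+2\le\frac32\,2^{5\kappa}+2\le m$. Splitting off the
first and the last letter of the window, we obtain
\[
  \sum_{\alpha\in\Sigma^m}g(u\alpha v)\xi(\alpha)
  =\sum_{a,b\in\Sigma}\xi(a)
   \Bigl(\,\sum_{\alpha'\in\Sigma^{m-2}}g(ua\,\alpha'\,bv)\xi(\alpha')\Bigr)\xi(b).
\]
Each inner sum is zero by~(3). This concludes the proof. \qed

\subsection{Two Consequences}

The case $d=1$ shows that a long shortest word is never alone. In particular, no
undecidability proof can work by making the code of a halting computation the only
shortest distinguishing word.

\begin{corollary}
If $g\ne0$ has size $n$ and order $\ell$, then $g(w)\neq0$ for at least
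$2^{\lfloor\ell/2^{6n}\rfloor}$ words $w$ of length $\ell$.
\end{corollary}

\begin{proof}
Fix $\lfloor\ell/2^{6n}\rfloor$ disjoint intervals of $2^{6n}$ positions each, and
let $S$ be the set of words in question. We show by induction on $j$ that every
$w\in S$ agrees outside the first $j$ intervals with at least $2^j$ words of $S$.
This is clear for $j=0$. For $j>0$, Theorem~\ref{thm:window} with $d=1$ and $\xi=1$
yields a word $w'\in S$ that differs from $w$, but only in the $j$-th interval.
Apply the induction hypothesis to $w$ and $w'$. The two resulting sets of words are
disjoint. \qed
\end{proof}

The next consequence is the form in which the theorem will be used. A
\emph{counter graph} is a finite directed multigraph in which each edge carries a
letter and an integer, its \emph{effect}. The effect of a path is the sum of the
effects of its edges.

\begin{corollary}\label{cor:sign}
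Let $g\neq0$ be a series over $\QQ$ of size $n$ and order $\ell$. Let $p,p'$ be
vertices of a counter graph with $d$ vertices, let $e$ be an integer, and let $u,v$
be words with $m=\ell-|u|-|v|\ge2^{6nd^2}$. Denote by $R$ the set of words of
length $m$ that label a path from $p$ to $p'$ with effect $e$. If
$g(u\alpha v)\ge0$ for all $\alpha\in R$, then $g(u\alpha v)=0$ for all
$\alpha\in R$.
\end{corollary}

\begin{proof}
Regard $g$ as a series over $k=\QQ(z)$. Let the entry of $\xi(a)$ at a pair of
vertices be the sum of the monomials $z^{e'}$, where $e'$ runs through the effects
of the $a$-labelled edges from the first vertex to the second. The coefficient of
$z^e$ in $\xi(\alpha)_{p,p'}$ is then the number $N(\alpha)$ of paths from $p$ to
$p'$ with label $\alpha$ and effect $e$. Theorem~\ref{thm:window} gives
$\sum_{\alpha\in\Sigma^m}g(u\alpha v)N(\alpha)=0$. Here $N(\alpha)>0$ precisely for
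$\alpha\in R$, so all terms of the sum are non-negative, and hence zero. \qed
\end{proof}

\section{Equivalence with Counter Automata}\label{sec:counter}

\begin{assum}
In this section $M$ is an unambiguous iterated counter automaton with state set
$Q$, depth $r$ and language $L$. Further, $f$ is an algebraic series over $\QQ$
with $0\le f(w)\le1$ for all words $w$. We put $g=\chi_L-f$ and let $n$ be a size
of $g$ (see Remark~\ref{rem:size}).
\end{assum}

The main example is $f=\chi_{L'}$ for the language $L'$ of an unambiguous grammar.

\begin{defn}
Define numbers $d_i$ and $H_i$ successively for $i=r,r-1,\dots,1$ by
\[
  d_i=|Q|\cdot\prod_{j>i}(H_j+1)\qquad\text{and}\qquad H_i=2^{7nd_i^2}.
\]
A run of $M$ is \emph{shallow} if $c_i\le H_i$ holds for all $i$ in each of its
configurations.
\end{defn}

\begin{theorem}\label{thm:main}
We have $f=\chi_L$ if and only if
\begin{enumerate}
\item $\sum_{|w|=j}f(w)=|L\cap\Sigma^j|$ for all $j\geq 0$, and
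\item $f(w)=1$ for every word $w$ that has a shallow accepting run.
\end{enumerate}
\end{theorem}

The theorem follows from a bound on the runs of shortest distinguishing words.

\begin{proposition}\label{prop:shallow}
Suppose that $g\neq0$ has order $\ell$, and let $w$ be a word of length $\ell$ with
$g(w)>0$. Then $w\in L$, and the accepting run on $w$ is shallow.
\end{proposition}

\begin{proof}
Since $f(w)\ge0$, the inequality $g(w)>0$ forces $w\in L$. We prove by downward
induction on $i$ that $c_i\le H_i$ holds throughout the accepting run on $w$.
Assume the bounds for all $j>i$, and suppose that at some moment $\tau$ the counter
$c_i$ has a value $c>H_i$. Put
\[
  d=d_i,\qquad m=2^{6nd^2},\qquad b=d^2+d+1 .
\]
From $2^{nd^2}\ge d+1$ and $m\ge(d+1)^2$ we get
\begin{equation}\label{eq:high}
  c>H_i\ge m(d+1)\ge b+(m+1)d .
\end{equation}

\smallskip\noindent
(1) \emph{A finite graph.} Consider the $d$ tuples $(q,c_{i+1},\dots,c_r)$ with
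$q\in Q$ and $c_j\le H_j$. As long as $c_i\ge1$, such a tuple determines the top of
the configuration, and that top is at least $i$. So the tuple determines which
transitions apply, and these do not change $c_1,\dots,c_{i-1}$. Let $\mathcal G$
be the multigraph on these tuples that has an edge for each applicable transition
respecting the bounds $H_j$ for $j>i$. An edge reads a letter or $\eps$. Its
\emph{effect} is the change of $c_i$, which lies in $\{-1,0,1\}$. Every path of
$\mathcal G$ can be executed by $M$, provided that $c_i$ stays at least $1$ along
it.

Let $S$ be the maximal segment of the run around $\tau$ in which $c_i\ge b$. By the
induction hypothesis, $S$ is a path of $\mathcal G$. The run starts and ends with
$c_i=0$, so $S$ starts and ends with $c_i=b$.

\smallskip\noindent
(2) \emph{Silent cycles.} Call a simple cycle of $\mathcal G$ \emph{available} if it
consists of $\eps$-edges and passes through a vertex visited by $S$. It has at most
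$d$ edges. We claim that there are no two available cycles with effects $e_1>0$ and
$e_2<0$. Otherwise, insert $|e_2|$ copies of the first cycle and $e_1$ copies of
the second one at suitable places of $S$. The total effect is unchanged. Between
the two insertions $c_i$ is shifted by $e_1|e_2|\le d^2$, and within an inserted
copy it deviates by at most a further $d$. So it stays at least $b-d^2-d=1$. We
obtain a second, longer accepting run on $w$, contradicting unambiguity.

Every path of $\eps$-edges occurring in $S$ decomposes into available cycles and a
simple path with fewer than $d$ edges. Consequently, at least one of the following
holds:
\begin{enumerate}
\item[(a)] every path of $\eps$-edges occurring in $S$ has effect greater than $-d$;
\item[(b)] every path of $\eps$-edges occurring in $S$ has effect less than $d$.
\end{enumerate}

\smallskip\noindent
(3) \emph{The window.} In case~(a), cut the part of $S$ after $\tau$ into
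\emph{blocks}, each consisting of some $\eps$-edges followed by one edge reading a
letter, and a final path of $\eps$-edges. Every prefix of a block has effect at
least $-d$. If there are $j$ blocks, then this part of $S$ has effect at least
$-(j+1)d$. But its effect is $b-c$, so $j>m$ by~\eqref{eq:high}. Let the
\emph{window} consist of the first $m$ blocks after $\tau$.

In case~(b) we argue backwards in time. Cut the part of $S$ before $\tau$ into an
initial path of $\eps$-edges and blocks, each now consisting of one edge reading a
letter followed by some $\eps$-edges. Every suffix of a block has effect at most
$d$. The effect of this part of $S$ is $c-b$, so again there are more than $m$
blocks. Let the window consist of the last $m$ blocks before $\tau$.

In both cases the window is a path of $\mathcal G$, say from $p$ to $p'$ and with
effect $e$. It reads a factor $\alpha_0$ of length $m$ of the word
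$w=u\alpha_0v$.

\smallskip\noindent
(4) \emph{Rearranging the window.} Form the counter graph that has the $d$ vertices
of $\mathcal G$ and one edge for each block of the window, carrying the letter and
the effect of that block. Let $R$ be the set of words of length $m$ that label a
path from $p$ to $p'$ with effect $e$ in this counter graph. Then $\alpha_0\in R$.

Given $\alpha\in R$, substitute a corresponding sequence of $m$ blocks for the
window. In case~(a) this sequence starts with $c_i=c$, and each of its prefixes
has effect at least $-md$. In case~(b) it ends with $c_i=c$, and each of its
suffixes has effect at most $md$. In either case $c_i$ stays at least $c-md\ge1$.
So the sequence can be executed, and it ends in the same configuration as the
original window. Thus $u\alpha v\in L$, and therefore
\[
  g(u\alpha v)=1-f(u\alpha v)\ge0\qquad\text{for all $\alpha\in R$.}
\]
Corollary~\ref{cor:sign} now yields $g(w)=g(u\alpha_0v)=0$, a contradiction. \qed
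\end{proof}

\paragraph{Proof of Theorem~\ref{thm:main}.}
The two conditions are clearly necessary. Conversely, assume~(1) and suppose that
$g\neq0$, with order $\ell$. By~(1), the values of $g$ on the words of length
$\ell$ add up to zero. They are not all zero, so $g(w)>0$ for some word $w$ of that
length. By Proposition~\ref{prop:shallow}, $w$ has a shallow accepting run. Since
$f(w)=1-g(w)<1$, condition~(2) fails. \qed

\begin{corollary}\label{cor:dec}
\begin{enumerate}
\item Given $M$ and a system for $f$, it is decidable whether $f=\chi_L$.
\item It is decidable whether an unambiguous context-free grammar and an
  unambiguous iterated counter automaton define the same language. For fixed depth
  $r$ the problem can be solved in $r$-fold exponential space. In particular, it is
  in EXPSPACE for one-counter automata.
\item It is decidable whether an unambiguous context-free grammar is equivalent to
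  an unambiguous pushdown automaton with polynomially many reachable stack contents
  of each height.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) The numbers $n$ and $H_i$ are computable. The words with a shallow accepting
run are recognized by a finite automaton with $|Q|\prod_i(H_i+1)$ states. Hence
both conditions of Theorem~\ref{thm:main} are decidable by
Proposition~\ref{prop:count}.

(2) Take for $f$ the characteristic series of the language of the grammar. By
Remark~\ref{rem:size}, $n$ is polynomial in the size of the input. So the number of
states of the finite automaton above is $r$-fold exponential, and the tests of
Proposition~\ref{prop:count} need space polynomial in that number and in $n$.

(3) This follows from~(2) and Examples~\ref{ex:ica}(\ref{ex:poly}). \qed
\end{proof}

\begin{rem}
\begin{enumerate}
\item Taking $f=\chi_{\Sigma^*}-\chi_{L'}$, one can also decide whether the
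  language $L'$ of an unambiguous grammar is the \emph{complement} of $L$. In
  contrast, it is undecidable whether $L$ and $L'$ are disjoint~\cite{valiant}.
\item For one counter, an exponential bound in Theorem~\ref{thm:main} is
  unavoidable. Let $L=\{a^jb^j\mid j\ge0\}$ and $J=2^h$, and obtain $L'$ from $L$
  by replacing $a^Jb^J$ with $b^Ja^J$. Then $L'$ has an unambiguous grammar of size
  $O(h)$ and the same number of words of each length as $L$. It also contains every
  word that the obvious automaton for $L$ accepts with counter values below $J$.
\end{enumerate}
\end{rem}

\section{Conclusions and Further Work}\label{sec:con}

We have shown that the first difference between the behaviours of two weighted
context-free grammars is a matrix identity in every long window, with a threshold
that is independent of the surrounding word. Together with positivity, this decides
the equivalence of an arbitrary unambiguous grammar with an unambiguous pushdown
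automaton whose stack contents grow polynomially.

The remaining case is that of exponentially many stack contents. There, a run may
build a long aperiodic stack, and the words that can replace a window need not be
described by a small counter graph. A concrete test case is the deterministic
language of all words $u\#v$, with $u,v\in\{0,1\}^*$ of equal length, such that the
inner product of $u$ and $\tilde v$ is even. We do not know how to decide whether
an unambiguous grammar generates it.

Theorem~\ref{thm:window} needs no assumption on the coefficients, whereas
Theorem~\ref{thm:main} uses that they lie in $[0,1]$. Removing this restriction,
even for $L=\emptyset$, is the general multiplicity equivalence problem. A proof
that $\varrho F\cong\vartheta F$ for context-free side effects over $\QQ$ would
solve it, and we leave this question open as well.

\end{document}
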